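\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\what}{\widehat}
\newcommand{\wtil}{\widetilde}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\image}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title[Reduced genus one GW invariants by residual intersection]{Standard and reduced genus one Gromov--Witten invariants of complete intersections: a proof by residual intersection}
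\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zinger \cite{Zin08, Zin09} compared standard and reduced genus one Gromov--Witten (GW) invariants by symplectic methods. Algebraic proofs were found by Chang and Li \cite{CL15} for the quintic, by Coates and Manolache \cite{CM18} for Calabi--Yau threefolds, and by Lee and Oh \cite{LO18} for all complete intersections of dimension $2$ or $3$ in projective spaces. We give a short proof of the theorem of Lee and Oh. After one blow-up of the Picard stack, the difference of the two virtual classes is the residual term of a localized Euler class. The proof uses neither $p$-fields nor cosection localization, and it does not decompose any normal cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All spaces are defined over $\CC$, and Chow groups have rational coefficients. Fix a smooth complete intersection $Q=\{f_1=\dots=f_m=0\}\subset\PP^n$ of dimension $r=n-m$, and integers $d\geq 1$, $k\geq 0$. Put
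\[
l_j:=\deg f_j,\qquad E:=\bigoplus_j\cO_{\PP^n}(l_j),\qquad
\kappa:=c_1(T_Q)\cap d[line]=d\Big(n+1-\sum_j l_j\Big).
\]
For $\alpha\in H^*(Q^k,\QQ)$, the standard and the reduced GW invariants are
\[
GW_{g,d}(\alpha):=\int_{[\Mbar_{g,k}(Q,d)]\virt}ev^*\alpha,\qquad
GW^{red}_{1,d}(\alpha):=\int_{[\Mbar^{red}_{1,k}(Q,d)]\virt}ev^*\alpha .
\]
Both genus one classes have dimension $\kappa+k$. The reduced class is recalled in Definition \ref{def:red}. Our aim is a simple proof of the following result.

\begin{theo}[{\cite[Theorem 1.1]{LO18}}]\label{main}
For every $\alpha\in H^*(Q^k,\QQ)$,
\[
GW_{1,d}(\alpha)-GW^{red}_{1,d}(\alpha)=
\begin{cases}
0 & \text{if }\dim Q=2,\\[2pt]
\dfrac{2-\kappa}{24}\,GW_{0,d}(\alpha) & \text{if }\dim Q=3.
\end{cases}
\]
\end{theo}

The formula is due to Zinger \cite{Zin08, Zin09} in symplectic geometry, and Li and Zinger \cite{LZ09} expressed the symplectic reduced invariants as Euler numbers. The algebraic proofs of Chang and Li \cite{CL15} and of Lee and Oh \cite{LO18} first replace maps to $Q$ by maps to $\PP^n$ with $p$-fields \cite{CL12, KO22}. They then decompose the intrinsic normal cone over the Vakil--Zinger desingularization \cite{VZ08, HL10}, and evaluate a cosection localized Gysin map \cite{KL13} on each piece. In \cite{LO20}, Lee and Oh carry this method to all dimensions. Coates and Manolache \cite{CM18} work without $p$-fields. They blow up the desingularization further and extend the functoriality of virtual classes to an obstruction theory with three terms.

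Here these steps are replaced by one identity for localized Euler classes, Lemma \ref{residual}.

\subsection{Localized Euler classes and the reduced class}\label{sec:euler}

We use the intersection theory of \cite{Ful98}, extended to Deligne--Mumford stacks in \cite{Vis89, Kre99}. A section $\sigma$ of a vector bundle $K$ on $Y$, with zero scheme $Z(\sigma)$, defines a localized Euler class
\[
\sigma^!:A_*(Y)\to A_{*-\rank K}(Z(\sigma)).
\]
It refines $c_{top}(K)$ and commutes with proper pushforward, flat pullback and Chern classes. If $Y$ has pure dimension, then
\begin{equation}\label{segre}
\sigma^![Y]=0^!_K[C_{Z(\sigma)/Y}]=\{c(K)\cap s(Z(\sigma),Y)\}_{\dim Y-\rank K}.
\end{equation}
Given an exact sequence of bundles $0\to K_1\to K\to K_2\to 0$, the section $\sigma$ induces a section $\sigma_2$ of $K_2$ and a section $\sigma_1$ of $K_1|_{Z(\sigma_2)}$. Factoring the zero section of $K$ through $K_1$ gives, by \cite[Theorems 6.2 and 6.5]{Ful98},
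\begin{equation}\label{whitney}
\sigma^!=\sigma_1^!\,\sigma_2^!.
\end{equation}

For any family of maps to $\PP^n$, write $\pi$ for the projection from the curve and $ev$ for the map. Then $f=(f_1,\dots,f_m)$ is a section of $\pi_*ev^*E$. When this sheaf is a vector bundle $K$, we write $f^!_K$ for the localized Euler class.

Let $\Mbar^{red}_{1,k}(\PP^n,d)$ be the closure of the locus $M_{1,k}(\PP^n,d)$ of maps with smooth domain. Vakil and Zinger \cite[Theorems 1.1 and 1.2]{VZ08} construct a proper birational morphism $\wtil b:\wtil M^{red}\to\Mbar^{red}_{1,k}(\PP^n,d)$ from a smooth stack, with the following property. The sheaf $N^{red}:=\pi_*ev^*E$ on $\wtil M^{red}$ is a vector bundle, and its fiber at each point injects into $H^0(C,ev^*E)$.

\begin{defi}[\cite{CM18}]\label{def:red}
The reduced class is $[\Mbar^{red}_{1,k}(Q,d)]\virt:=\wtil b_*\,f^!_{N^{red}}[\wtil M^{red}]$.
\end{defi}

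By \eqref{segre}, this is the definition used in \cite{LO18}.

\subsection{One blow-up and a decomposition}\label{sec:plan}

Write $M:=\Mbar_{1,k}(\PP^n,d)$ and $M_Q:=\Mbar_{1,k}(Q,d)$. They map to a stack $\fB$ of curves with a line bundle. The \emph{core} of a genus one curve is its smallest subcurve of genus one. Let $\Theta\subset\fB$ be the reduced locus where the line bundle is trivial on the core, and let
\[
b:\what\fB\to\fB
\]
be the blow-up along $\Theta$, with exceptional divisor $\Delta$. We do not need $\what\fB$ to be smooth.

The preimage $M^{rat}\subset M$ of $\Theta$ consists of the maps which contract the core. We will see that it carries vector bundles
\[
W:=\pi_*ev^*E,\qquad H_P:=R^1\pi_*ev^*\cO(1)^{\oplus(n+1)},\qquad H_E:=R^1\pi_*ev^*E .
\]
We will also see that $M\times_\fB\what\fB$ is the union of $\what M^{rat}:=M^{rat}\times_\fB\what\fB$ and a closed substack $\what M^{red}$, on which $N:=\pi_*ev^*E$ is a vector bundle. Define
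\begin{equation}\label{def:xi}
\xi:=b_*\big(c_r(H_P-H_E-\cO(\Delta))\cap[\what M^{rat}]\big)\in A_*(M^{rat})
\end{equation}
and
\[
A^{red}:=b_*f_N^![\what M^{red}],\qquad A^{rat}:=f_W^!\,\xi .
\]
Theorem \ref{main} follows from three equalities:
\begin{align}
[M_Q]\virt&=A^{red}+A^{rat},\label{A:sum}\\
A^{red}&=[\Mbar^{red}_{1,k}(Q,d)]\virt,\label{A:red}\\
\int_{A^{rat}}ev^*\alpha&=
\begin{cases}
0&\text{if }r=2,\\
\frac{2-\kappa}{24}\,GW_{0,d}(\alpha)&\text{if }r=3.
\end{cases}\label{A:rat}
\end{align}
The first two hold in $A_*(M_Q)$ for every $r$. Section \ref{sec:local} describes $\Theta$. Sections \ref{sec:sum}, \ref{sec:red} and \ref{sec:rat} prove \eqref{A:sum}, \eqref{A:red} and \eqref{A:rat} in turn.

\subsection{Remark on sources}

Apart from general facts on curves and intersection theory, we quote Siebert's formula \eqref{siebert}, Jouanolou's lemma, and the standard description of genus zero stable maps recalled in Section \ref{sec:rat}. The theorem of Vakil and Zinger enters only through Definition \ref{def:red}.

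Several ideas are borrowed. The equations in Section \ref{sec:local} are a version on the Picard stack of those of Hu and Li \cite{HL10}; we prove what we need. Defining reduced invariants by blowing up a Fitting ideal, and their independence of the model, go back to Hu and Li \cite{HL11} and to Cobos Rabano, Mann, Manolache and Picciotto \cite{CMMP}. Lemma \ref{residual} is a variant of Fulton's residual formula \cite[Example 14.1.4]{Ful98}. Obstruction theories are also modified on a blown-up deformation space in \cite{CM18}. Lemma \ref{affine} follows Totaro's approximation of stacks by varieties \cite{Tot99}, and a kernel bundle like the one in Proposition \ref{chart} appears in the local model of Oh and Thomas \cite{OT24}. The dimension count and the test surface $\Mbar_{1,1}\times\PP^1$ in Section \ref{sec:rat} come from \cite{CL15, LO18}. Our contribution is the closed formula \eqref{def:xi} for the difference of the two classes, with its direct proof.

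\section*{Notations}

\noindent Sheaves and the divisor $\Delta$ keep their names after pullback.

\begin{center}\small
\begin{tabular}{l|l}
\hline
$\fM$ & the stack of $k$-pointed prestable curves of genus one\\
$\EE$, $\lambda$ & the Hodge line bundle $\pi_*\omega_\pi$ and its first Chern class\\
$\cL$ & the universal line bundle on the curve over $\fB$\\
$\cP$, $\cE$ & $\cL^{\oplus(n+1)}$ and $\bigoplus_j\cL^{l_j}$\\
$|K|$ & the total space of a vector bundle $K$\\
$\what X$, $X_S$ & base changes of $X$ to $\what\fB$ and to the scheme $S$ of Lemma \ref{affine}\\
$b$ & the blow-up $\what\fB\to\fB$, or any base change of it\\
$M_0$ & $\Mbar_{0,k}(\PP^n,d)$\\
\hline
\end{tabular}
\end{center}

\section{Local equations on the Picard stack}\label{sec:local}

Let $\fB$ be the stack of pairs $(C,L)$, where $C\in\fM$ and $L$ is a line bundle of degree $d$, such that $L$ has nonnegative degree on each component and $\omega_C^{log}\otimes L^3$ is ample. It is irreducible, of finite type, of dimension $k$, and smooth over $\fM$.

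The curve $C$ consists of its core $C_0$ with rational trees attached, and $\omega_{C_0}$ is trivial. Hence
\[
H^1(C,L)=H^1(C_0,L|_{C_0})=H^0(C_0,L^{-1}|_{C_0})^\vee .
\]
This space has dimension one if $L|_{C_0}$ is trivial, and vanishes otherwise. So $\Theta$ is the support of $R^1\pi_*\cL$.

\begin{prop}\label{local}
For each $l\geq1$, there is an open neighborhood of $\Theta$ in $\fB$ on which $R^1\pi_*\cL^l$ is the pushforward of a line bundle on $\Theta$.
\end{prop}

\begin{proof}
Fix $(C,L)\in\Theta$. Take a small smooth chart $T\to\fM$ at $C$, with smoothing parameters $t_q$ for the nodes $q$ of $C$. Choose disjoint sections $x_1,\dots,x_d$ through the smooth locus, so that $D=\sum x_i$ has the multidegree of $L$ on $C$. Let $J\to T$ be the Jacobian of line bundles of multidegree zero. It is a smooth separated group with Lie algebra $\EE^\vee$, and it carries a Poincar\'e bundle $\cL_0$. The bundle $\cL=\cL_0(D)$ makes $J$ a smooth chart of $\fB$, and our point lies on the zero section.

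Near this point $R\pi_*\cL_0\cong[\cO\xrightarrow{z}\cO]$ for some function $z$, since $h^0=h^1=1$ there. Over the scheme $\{z=0\}$, a generator of $\pi_*\cL_0$ trivializes $\cL_0$. Conversely, $z$ vanishes on the zero section, over which $R^1\pi_*\cL_0$ is invertible. So $z$ is an equation of the zero section. In the exact sequence
\[
\bigoplus_i x_i^*\cL\longrightarrow R^1\pi_*\cL_0=\cO/(z)\longrightarrow R^1\pi_*\cL\longrightarrow0,
\]
the first map, restricted to $\{z=0\}$, is Serre dual to the evaluation $\EE\to\bigoplus_i x_i^*\omega_\pi$. If $\eta$ generates $\EE$, we obtain
\begin{equation}\label{ideal}
R^1\pi_*\cL\cong\cO/(z,\eta(x_1),\dots,\eta(x_d)).
\end{equation}

On each fiber, $\eta$ vanishes exactly along the rational trees. Its divisor on the smooth total space of the curve over $T$ is therefore $\sum_q m_qR_q$. Here $q$ runs over the separating nodes, and $R_q$ is the genus zero side of the curve over $\{t_q=0\}$. Both $\omega_\pi$ and $\cO(R_q)$ have degree $-1$ on a general fiber of $R_q$, so $m_q=1$. Thus
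\begin{equation}\label{monomial}
\eta(x_i)=\text{unit}\cdot\prod_{q\text{ between }x_i\text{ and }C_0}t_q .
\end{equation}
The ideal in \eqref{ideal} is generated by squarefree monomials in local coordinates, so it is radical. This proves the case $l=1$.

The map $(C,L)\mapsto(C,L^l)$ to the corresponding stack in degree $ld$ is smooth, since it acts on $H^1(\cO_C)$ as multiplication by $l$. By the case $l=1$ in that degree, $R^1\pi_*\cL^l$ is a line bundle on its reduced support. In the chart $J$, this support is the locus where all $x_i$ lie off the core and $\cL_0^l$ is trivial. The zero section is open in the $l$-torsion of $J$, so the support equals $\Theta$ near $\Theta$.
\end{proof}

Shrink $\fB$ so that the proposition holds on all of $\fB$ for $l=l_1,\dots,l_m$. This only requires deleting pairs with $L|_{C_0}$ nontrivial of degree zero, and no stable map gives such a pair. Now $H_P=R^1\pi_*\cP$ and $H_E=R^1\pi_*\cE$ are vector bundles on $\Theta$, of ranks $n+1$ and $m$.

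The universal curve has a relatively ample line bundle, so we can fix presentations by vector bundles on $\fB$,
\[
R\pi_*\cP\cong[P_0\xrightarrow{a}P_1],\qquad R\pi_*\cE\cong[E_0\xrightarrow{e}E_1].
\]
Let $u$ be the tautological section of $P_0$ on $|P_0|$. The zero scheme of $a(u)$ parametrizes sections of $\cP$, and $M$ is its open substack of sections without base points.

Over $\Theta$, the maps $a$ and $e$ have locally free cokernels. Hence $M^{rat}=M\times_\fB\Theta$ is open in the vector bundle $\ker(a|_\Theta)$ of rank $(n+1)(d+1)$. In particular it is reduced. Likewise $W=\ker(e|_\Theta)$ is a vector bundle which commutes with base change. Since $\dim\Delta=k-1$, the class \eqref{def:xi} has dimension
\begin{equation}\label{dimxi}
\dim\xi=k-1+(n+1)(d+1)-r=(n+1)d+k+m .
\end{equation}

Let $\fB^\circ\subset\fB$ be the open substack where $L$ has positive degree on only one component. Let $\fD\subset\fB^\circ$ be the reduced divisor where this component is not in the core.

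\begin{coro}\label{normal}
In $\fB^\circ$, the substack $\Theta$ is regularly embedded of codimension two, and its normal bundle has $K$-class $\EE^\vee+\cO(\fD)$. Over $\fB^\circ$ we have
\[
\xi=c_{r-1}\big(H_P-H_E-\EE^\vee-\cO(\fD)\big)\cap[M^{rat}].
\]
\end{coro}

\begin{proof}
Here all the products \eqref{monomial} coincide and define $\fD$. So $\Theta$ is the Cartier divisor $\{z=0\}$ in $\fD$. At a point of $\fD$, the bundle $L(-D)$ is the unique one of multidegree zero which agrees with $L$ on the core. It is thus independent of $D$, and it defines a global section of the Jacobian over the reduced stack $\fD$. The zero scheme of this section is $\Theta$, so $N_{\Theta/\fD}=\EE^\vee$. Finally, $\what M^{rat}$ is the projectivized normal bundle, pulled back to $M^{rat}$, and $\cO(\Delta)=\cO(-1)$ on it. The formula for $\xi$ follows from the definition of Segre classes.
\end{proof}

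\section{Decomposition of the virtual class: Proof of \eqref{A:sum}}\label{sec:sum}

We often use the following fact. If a vector bundle surjects onto a vector bundle on a Cartier divisor $\{\tau=0\}$, then the kernel is locally free. In suitable local bases its inclusion is $\mathrm{diag}(\tau,\dots,\tau,1,\dots,1)$.

\begin{lemm}\label{residual}
Let $\Delta$ be an effective Cartier divisor on a variety $Y$. Let $K$ be a vector bundle on $Y$, let $K\to F$ be a surjection onto a vector bundle of rank $r+1$ on $\Delta$, and let $\sigma$ be a section of $K$ which maps to zero in $F$. Denote by $\sigma'$ and $\sigma''$ the induced sections of
\[
K':=\ker(K\to F)\ \text{ on }Y,\qquad K'':=\ker(K|_\Delta\to F)\ \text{ on }\Delta .
\]
Then, in $A_*(Z(\sigma))$,
\[
\sigma^![Y]=(\sigma')^![Y]+c_r(F-\cO(\Delta))\cap(\sigma'')^![\Delta].
\]
\end{lemm}

\begin{proof}
Blow up $Y\times\PP^1$ along $\Delta\times0$. The exceptional divisor is the bundle $p:\Sigma=\PP(\cO_\Delta(\Delta)\oplus\cO_\Delta)\to\Delta$. The fiber over $\infty$ is $Y$. The fiber over $0$ is $Y_0+\Sigma$, where $Y_0\cong Y$ meets $\Sigma$ in $\Delta$. So $[Y]=[Y_0]+[\Sigma]$ in the Chow group of the blow-up.

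The section $\sigma$ gives a section $\wtil\sigma$ of the bundle $\wtil K:=\ker(K\to p^*F)$, and $Z(\wtil\sigma)$ maps properly to $Z(\sigma)$. Apply $\wtil\sigma^!$ to the relation and push forward. The terms $[Y]$ and $[Y_0]$ give $\sigma^![Y]$ and $(\sigma')^![Y]$. On $\Sigma$ there is an exact sequence
\[
0\to p^*F\otimes\cO_\Sigma(1)\to\wtil K|_\Sigma\to p^*K''\to0,
\]
in which $\wtil\sigma$ maps to $p^*\sigma''$. By \eqref{whitney}, the term $[\Sigma]$ gives
\[
p_*\Big(c_{r+1}\big(p^*F\otimes\cO_\Sigma(1)\big)\cap p^*(\sigma'')^![\Delta]\Big)
=\sum_{i=0}^r c_{r-i}(F)(-\Delta)^i\cap(\sigma'')^![\Delta].\qedhere
\]
\end{proof}

To apply the lemma we need an ambient space. Choose an open Deligne--Mumford substack $V\subset|P_0|$ in which $M$ is the zero scheme of $a(u)$. It is integral and smooth over $\fM$. Siebert's formula \cite[Theorem 4.6]{Sie04}, in its form relative to $\fM$, states that for a closed embedding in such a stack,
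\begin{equation}\label{siebert}
[M_Q]\virt=\big\{c(T_{V/\fM}-R\pi_*ev^*T_Q)\cap s(M_Q,V)\big\}_{\kappa+k}.
\end{equation}
In $K$-theory, $T_{V/\fM}=P_0-R\pi_*\cO$ and $ev^*T_Q=\cP-\cO-\cE$. The $K$-class in \eqref{siebert} is therefore $P_1+E_0-E_1$. The map $\what V\to V$ is a blow-up, so birational invariance of Segre classes \cite[Proposition 4.2]{Ful98} gives
\begin{equation}\label{Gamma}
[M_Q]\virt=b_*\Gamma,\qquad\Gamma:=\big\{c(P_1+E_0-E_1)\cap s(\what M_Q,\what V)\big\}_{\kappa+k}.
\end{equation}
Obstruction theories play no further role.

On $\what\fB$, the sheaves $H_P$ and $H_E$ are vector bundles on the Cartier divisor $\Delta$. So
\[
P':=\image a=\ker(P_1\to H_P),\qquad E':=\image e=\ker(E_1\to H_E)
\]
are vector bundles on $\what\fB$, and $N:=\ker(E_0\to E')$ is a subbundle of $E_0$. Let $w$ be the image of $u$ under the surjection $P_0\to P'$, and define
\[
\what M^{red}:=\{w=0\}\subset\what V .
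\]
This stack is closed in $\what M$ and open in a vector bundle over $\what\fB$. It is flat over $\what\fB$, so $\pi_*ev^*E=N$ on it.

The next lemma lets us work over an affine base, where exact sequences of bundles split and sections extend.

\begin{lemm}\label{affine}
There is a smooth morphism $S\to\what\fB$ from an affine variety such that the pullback $A_*(\what M_Q)\to A_*(M_{Q,S})$ is injective.
\end{lemm}

\begin{proof}
Let $\cA$ be a power of $\omega_\pi^{log}\otimes\cL^3$ such that $\cA$ and $\cA\otimes\cL$ are very ample and have no $H^1$ on the fibers. Let $U\to\fB$ parametrize $\rho+1$ sections spanning $H^0(\cA)$ together with $\rho+1$ sections spanning $H^0(\cA\otimes\cL)$. It is open in a vector bundle over $\fB$. For $\rho\gg0$, its complement has codimension greater than $\dim\what M_Q$ in every fiber. By homotopy invariance and excision, pullback to $\what M_Q\times_\fB U$ is then injective on Chow groups.

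An object of $U$ amounts to a pointed curve in $\PP^\rho\times\PP^\rho$, with $\cL=\cO(-1,1)$, and an isomorphism $\cA\cong\cO(1,0)$, subject to open conditions. So $U$ is quasi-affine over a Hilbert scheme of pointed curves. Hence $U$ and its blow-up $\what U$ are quasi-projective varieties. By Jouanolou's lemma \cite[Lemme 1.5]{Jou73}, there is a torsor $S\to\what U$ under a vector bundle with $S$ affine. Pullback along such a torsor is an isomorphism on Chow groups \cite[Corollary 2.5.7]{Kre99}.
\end{proof}

Write $M_S^{red}$ and $M_S^{rat}$ for the pullbacks of $\what M^{red}$ and $\what M^{rat}$ to $S$.

\begin{prop}\label{chart}
There are an open neighborhood $Y$ of $M_{Q,S}$ in $V_S$ and data $(K,F,\sigma)$ on $Y$ as in Lemma \ref{residual}, such that
\begin{enumerate}
\item $Z(\sigma)=M_{Q,S}$ as schemes;
\item $K=P_1+E_0-E_1$ and $F=H_P-H_E$ in $K$-theory;
\item $(\sigma')^![Y]=f_N^![M_S^{red}]$ and $(\sigma'')^![\Delta]=f_W^![M_S^{rat}]$.
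\end{enumerate}
\end{prop}

\begin{proof}
We work on the affine variety $|P_0|_S$ and its closed subscheme $Z=\{a(u)=0\}$. Choose a splitting $E_0=N\oplus E'$. Over $Z$, the section $f(u)$ of $\cE$ is a section of $E_0$ killed by $e$. Write it as $(g,h)$, and extend $g$ to a section of $N$ on $|P_0|_S$.

The Jacobian matrix $df(u):\cP\to\cE$ induces a map $H_P\to H_E$ on $Z\cap\Delta$. Extend this map to the whole divisor $\Delta\subset|P_0|_S$, and lift the extension to
\[
\phi:P_1\to E_1 .
\]
Then $\phi(P')\subset E'$, so $\phi(w)$ is a section of $E'$. We claim that
\begin{equation}\label{chain}
h=\phi(w)\quad\text{in }E'|_Z .
\end{equation}

The claim is local. Let $\tau$ be an equation of $\Delta$. Choose bases in which $P'\to P_1$ is $\mathrm{diag}(\tau,\dots,\tau,1,\dots,1)$, and write $w=(w_0,\dots,w_n,y)$ accordingly. These functions are part of a system of linear coordinates on the fibers of $|P_0|_S\to S$. On the subbundle $\{y=0\}$, the ideal of $Z$ is
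\[
(\tau w_0,\dots,\tau w_n)=(w_0,\dots,w_n)\cap(\tau).
\]
So it suffices to check \eqref{chain} on $\{w=0\}$ and on $\{y=\tau=0\}$. The first scheme is flat over $S$, so $E'\to E_1$ is injective on it. There $e(f(u))=0$ gives $h=0=\phi(w)$.

For the second, let $\cF$ be $\cP$ or $\cE$ on the curve over $\{y=0\}$. The sequence $0\to\cF\xrightarrow{\tau}\cF\to\cF/\tau\to0$ has a connecting map
\[
\partial:\pi_*(\cF/\tau)\to R^1\pi_*\cF=R^1\pi_*(\cF/\tau).
\]
Lift the section $u$ of $\cP/\tau$ to sections $u^{(i)}$ of $\cP$ on an open cover of the curve. Then $u^{(i)}-u^{(j)}=\tau v^{(ij)}$ for a cocycle $v$ representing $\partial u$. By Taylor's formula,
\[
f(u^{(i)})-f(u^{(j)})\equiv\tau\,df(u)\,v^{(ij)}\pmod{\tau^2},
\]
so $\partial f(u)=df(u)\,\partial u$. Now compute $\partial$ with the two presentations. The class $\partial u\in P_1/P'$ is represented by $\tau^{-1}w$. The class $\partial f(u)\in E_1/E'$ is represented by $\tau^{-1}\wtil h$, for any local extension $\wtil h\in E'$ of $h$. Hence $\tau^{-1}(\wtil h-\phi(w))$ lies in $E'$. This proves \eqref{chain}.

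Since $Q$ is smooth, $df(u):\cP\to\cE$ is surjective over $M_{Q,S}$, and so is the induced map on $R^1\pi_*$. Let $Y$ be obtained from $V_S$ by deleting the points of $\Delta$ where $H_P\to H_E$ is not surjective. On $Y$ set
\[
P^Q:=\ker(P_1\to H_E)\supset P',\qquad F:=P^Q/P'=\ker(H_P\to H_E),
\]
\[
K:=N\oplus P^Q,\qquad\sigma:=(g,w).
\]
Then $F$ has rank $r+1$, and $\sigma$ maps to zero in $F$. There is an exact sequence of vector bundles
\[
0\longrightarrow P^Q\xrightarrow{(1,\phi)}P_1\oplus E'\xrightarrow{(\phi,-1)}E_1\longrightarrow0 .
\]
It gives (2). It also shows that $Z(\sigma)$ is defined by $a(u)=0$, $\phi(w)=0$ and $g=0$. By \eqref{chain}, these equations say that $a(u)=0$ and $f(u)=0$, which is (1).

The section $\sigma'$ is $(g,w)$ in $K'=N\oplus P'$. Since $P_0\to P'$ is surjective, $w^![Y]=[M_S^{red}\cap Y]$, and $g=f(u)$ on this locus. The first half of (3) now follows from \eqref{whitney}.

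On $\Delta$ we have $K''=N\oplus P'/P^Q(-\Delta)$. This bundle surjects onto $P'/P_1(-\Delta)=\image(a|_\Delta)$. The image of $\sigma''$ in that quotient is $a(u)$, whose localized Euler class is $[M_S^{rat}\cap Y]$ because $P_0|_\Delta\to\image(a|_\Delta)$ is surjective. The map $\phi$ identifies the kernel $N\oplus P_1(-\Delta)/P^Q(-\Delta)$ with
\[
N\oplus E_1(-\Delta)/E'(-\Delta)=\ker(e|_\Delta)=W .
\]
By \eqref{chain}, the induced section of $W$ is $(g,\phi(w))=f(u)$. So \eqref{whitney} gives the second half of (3).
\end{proof}

\begin{proof}[Proof of \eqref{A:sum}]
By \eqref{segre} and Proposition \ref{chart}(1) and (2), the pullback of $\Gamma$ to $M_{Q,S}$ is $\sigma^![Y]$. Lemma \ref{residual} and Proposition \ref{chart} then show that
\[
\Gamma=f_N^![\what M^{red}]+c_r(H_P-H_E-\cO(\Delta))\cap f_W^![\what M^{rat}]
\]
after pullback to $M_{Q,S}$. By Lemma \ref{affine}, this identity holds in $A_*(\what M_Q)$. Apply $b_*$ and use \eqref{Gamma}.
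\end{proof}

\section{The reduced term: Proof of \eqref{A:red}}\label{sec:red}

The stack $\what M^{red}$ is open in a vector bundle over the integral stack $\what\fB$. Over the locus of smooth curves it equals $M_{1,k}(\PP^n,d)$, which is therefore dense in it. If $d=1$, this locus is empty and both sides of \eqref{A:red} vanish. Otherwise $\what M^{red}$ and $\wtil M^{red}$ are both proper and birational over $\Mbar^{red}_{1,k}(\PP^n,d)$.

Let $X\subset\what M^{red}\times_M\wtil M^{red}$ be the reduced closure of their common dense open substack. On $X$, both $N$ and $N^{red}$ are subbundles of $E_0$. For $N^{red}$, this is the injectivity on fibers recalled in Section \ref{sec:euler}. The two subbundles agree on a dense open set, so they are equal. In both, the section $f$ is the section $f(u)$ of $E_0$. Pushing $f_N^![X]=f^!_{N^{red}}[X]$ to $M_Q$ through the two projections gives \eqref{A:red}.\qed

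\section{The rational term: Proof of \eqref{A:rat}}\label{sec:rat}

The stack $M_0=\Mbar_{0,k}(\PP^n,d)$ is smooth and irreducible of dimension $(n+1)d+n-3+k$ \cite{FP97, KP01}. On it $W_0=\pi_*ev^*E$ is a vector bundle, and by \cite{KKP03},
\begin{equation}\label{genus0}
f_{W_0}^![M_0]=[\Mbar_{0,k}(Q,d)]\virt .
\end{equation}

\subsection{A dimension count}

A map in $M^{rat}$ consists of a contracted genus one curve carrying a set $I_0$ of markings, and $\ell\geq1$ rational tails with degrees $d_i>0$ and sets of markings $I_i$. Let $\mu$ denote these discrete data, put $k_0=|I_0|$, and set
\[
X_\mu:=\Mbar_{0,I_1\sqcup\bullet}(\PP^n,d_1)\times_{\PP^n}\dots\times_{\PP^n}\Mbar_{0,I_\ell\sqcup\bullet}(\PP^n,d_\ell).
\]
The evaluation maps at $\bullet$ are smooth by homogeneity, so $X_\mu$ is smooth of dimension $(n+1)d+n-2\ell+k-k_0$. The gluing maps
\[
\iota_\mu:\Mbar_{1,\ell+k_0}\times X_\mu\to M^{rat}
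\]
are proper and jointly surjective. We can therefore write
\begin{equation}\label{lift}
\xi=\sum_\mu\iota_{\mu*}\xi_\mu .
\end{equation}

If $(\ell,k_0)\neq(1,0)$, let $p_\mu$ be the projection from $\Mbar_{1,\ell+k_0}\times X_\mu$ to $B_\mu:=X_\mu$. If $(\ell,k_0)=(1,0)$, let $p_\mu$ also forget $\bullet$, so that its target is $B_\mu:=M_0$. Sections of $ev^*E$ are constant on contracted curves. Hence $\iota_\mu^*W$ and its section $f$ are pulled back from $B_\mu$. The evaluation map at the $k$ markings also factors through $B_\mu$, and it sends the zero locus of $f$ to $Q^k$. Thus
\begin{equation}\label{push}
\int_{A^{rat}}ev^*\alpha=\sum_\mu\int_{f^!(p_{\mu*}\xi_\mu)}ev^*\alpha .
\end{equation}
By \eqref{dimxi},
\[
\dim B_\mu-\dim\xi=
\begin{cases}
r-3&\text{if }(\ell,k_0)=(1,0),\\
r-2\ell-k_0&\text{otherwise.}
\end{cases}
\]
If $r=2$, this number is always negative. So every $p_{\mu*}\xi_\mu$ vanishes, which proves \eqref{A:rat} for surfaces.

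From now on $r=3$. The only remaining types have $\ell=1$ and $k_0\leq1$. Label them by $i=0$ when $I_0=\varnothing$, and by $i\in\{1,\dots,k\}$ when $I_0=\{i\}$. In each case $B_i=M_0$; for $i\geq1$ the point $\bullet$ takes the place of the $i$-th marking. Since $\dim M_0=\dim\xi$, we have $p_{i*}\xi_i=\nu_i[M_0]$ with $\nu_i\in\QQ$. By \eqref{genus0} and \eqref{push},
\begin{equation}\label{coeffs}
\int_{A^{rat}}ev^*\alpha=(\nu_0+\dots+\nu_k)\,GW_{0,d}(\alpha).
\end{equation}

\subsection{The coefficients}

\begin{prop}\label{values}
The decomposition \eqref{lift} can be chosen so that $\nu_0=(2-\kappa)/24$ and $\nu_i=0$ for $i\geq1$.
\end{prop}

\begin{proof}
Let $G\subset M^{rat}$ be the open substack of maps with exactly one noncontracted component and at most one marking off that component. Then $G_i:=\iota_i^{-1}(G)$ is the preimage under $p_i$ of the locus in $M_0$ of maps with smooth domain. The other $\iota_\mu$ miss $G$. Cutting a general curve at its only node shows that $G_0,\dots,G_k$ map birationally onto the irreducible components of $G$. Since $G$ is reduced and lies over $\fB^\circ$, Corollary \ref{normal} gives
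\[
\xi|_G=\sum_{i=0}^k\iota_{i*}(\gamma\cap[G_i]),\qquad
\gamma:=c_2\big(H_P-H_E-\EE^\vee-\cO(\fD)\big).
\]
Extend each $\gamma\cap[G_i]$ to the source of $\iota_i$, push forward, and subtract the sum from $\xi$. The remainder comes from $M^{rat}\setminus G$, so it lifts to classes supported away from the $G_i$. We may thus assume $\xi_i|_{G_i}=\gamma\cap[G_i]$. Then $\nu_i$ is the degree of $\gamma$ on a general fiber of $p_i$.

On such a fiber, restriction to the contracted curve gives
\[
H_P-H_E=\EE^\vee\otimes ev_\bullet^*\big(\cO(1)^{\oplus(n+1)}-E\big).
\]
By \eqref{monomial}, $\fD$ has one branch for each node between the core and the noncontracted component. The branch of the gluing node contributes to $\cO(\fD)$ the product of the two tangent lines at that node. Any other branch meets the fiber transversally, in the boundary divisor where a second such node appears.

For $i=0$ the fiber is $\Mbar_{1,1}\times\PP^1$, where $\PP^1$ records the position of $\bullet$. The two tangent lines are $\EE^\vee$ and $\cO_{\PP^1}(2-k)$. A second node appears when $\bullet$ meets one of the $k$ markings. So $\cO(\fD)=\EE^\vee\otimes\cO_{\PP^1}(2)$. The $K$-class defining $\gamma$ is therefore $\EE^\vee$ times a class on $\PP^1$ of rank $2$ and degree $\kappa-2$. With $\beta$ the point class of $\PP^1$, we get
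\[
\nu_0=\int_{\Mbar_{1,1}\times\PP^1}(-\lambda)\big(-\lambda+(\kappa-2)\beta\big)=\frac{2-\kappa}{24}.
\]

For $i\geq1$ the fiber is $\Mbar_{1,2}$, and the rational tail is fixed. A second node appears on the divisor $\delta$ where the two points lie on a rational bubble. So $c_1(\cO(\fD))=-\psi_\bullet+\delta$. This equals $-\lambda$, by the comparison of $\psi_\bullet$ with its pullback from $\Mbar_{1,1}$. Hence
\[
\gamma=c_2(\EE^\vee\oplus\EE^\vee)=\lambda^2=0,
\]
because $\lambda$ is pulled back from $\Mbar_{1,1}$. So $\nu_i=0$.
\end{proof}

Proposition \ref{values} and \eqref{coeffs} give \eqref{A:rat} for threefolds. This completes the proof of Theorem \ref{main}.

\end{document}
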